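\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{\hat{\nabla}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Classification of Tchebychev hypersurfaces]
{Classification of the locally strongly convex centroaffine Tchebychev hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we classify the locally strongly convex centroaffine Tchebychev
hypersurfaces of $\R^{n+1}$, with no global or curvature assumption. For $n\ge3$
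they are the hyperquadrics and two explicit families built from affine
hyperspheres. In particular, if the Tchebychev vector field vanishes at a single
point, the hypersurface is a hyperquadric or an affine hypersphere. This is a local
form of the theorem of Cheng, Hu and Vrancken on Tchebychev hyperovaloids, which we
also extend to unbounded convex domains. We then determine the complete examples for
$n\ge3$. The assertion that every complete Tchebychev hypersurface is a hyperquadric
or has vanishing shape operator turns out to be true exactly for $3\le n\le8$.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

In this paper, we consider the totally umbilical hypersurfaces of centroaffine
differential geometry. All hypersurfaces $x:M^n\to\R^{n+1}$ are smooth, connected and
locally strongly convex. A centroaffine hypersurface carries a Riemannian metric $h$,
a difference tensor $K$ and a Tchebychev vector field $T$. It is of elliptic type
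$(\varepsilon=1)$ or of hyperbolic type $(\varepsilon=-1)$. C.P. Wang \cite{W} showed
that the role of the shape operator is played by $\cT=\hn T$, where $\hn$ is the
Levi-Civita connection of $h$. Liu and Wang \cite{LW} called $x$ a {\it Tchebychev
hypersurface} if $\cT=\alpha\,{\rm id}$ for some function $\alpha$. The hyperquadrics
are examples. So are the proper affine hyperspheres centered at the origin, which are
characterized by $T=0$.

The compact case is settled by the following analogue of the theorem of Blaschke and
Deicke. It is due to Liu and Wang for $n=2$, and to Cheng, Hu and Vrancken for $n\ge3$.

\begin{theorem}[\cite{CHV,LW}]\label{thm:1.1}
A centroaffine Tchebychev hyperovaloid is an ellipsoid enclosing the origin.
\end{theorem}

A related characterization of the ellipsoids was obtained by Hu and Xing \cite{HX}.
In the noncompact case, Liu, Simon and Wang \cite{LSW} determined the conformal types
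of complete Tchebychev hypersurfaces. To our knowledge, the immersions themselves have
been classified for $n\ge3$ only under further conditions. These include parallel
difference tensor or parallel traceless difference tensor \cite{CH,CHM}, constant
sectional curvature \cite{CHX,ZCH}, and conformal flatness together with $\cT=0$
\cite{LXZ}. This leaves the following question.

\vskip2mm
\noindent{\bf PROBLEM}. {\it What are all the Tchebychev hypersurfaces of $\R^{n+1}$,
and which of them are complete?}
\vskip2mm

Since the class contains all proper affine hyperspheres, an answer must take affine
hyperspheres as building blocks. We need two constructions. One-dimensional affine
hyperspheres are understood to be conics.

\begin{definition}\label{def:1.1}
Let $\R^{n+1}=V_0\oplus\cdots\oplus V_m$, $m\ge0$. Let $y_i:M_i\to V_i$ be a
centroaffine hypersurface, or a nonzero point if $\dim V_i=1$. Let $p_0,\dots,p_m$ be
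constants with $\sum p_i=-\varepsilon$. The Calabi composition
\begin{equation}\label{eqn:1.1}
x=e^{s_0}y_0+\cdots+e^{s_m}y_m,\qquad p_0s_0+\cdots+p_ms_m=0,
\end{equation}
is called {\it admissible} if the following two conditions hold.
\begin{enumerate}
\item[(a)] For $i\ge1$, and also for $i=0$ if $\varepsilon=-1$, we have $p_i>0$, and
$y_i$ is a point or a hyperbolic affine hypersphere centered at the origin.
\item[(b)] If $\varepsilon=1$, then $y_0$ is a point, an elliptic affine hypersphere
centered at the origin, a logarithmic spiral $e^{br}(\cos r,\sin r)$, or
\begin{equation}\label{eqn:1.2}
y_0(r,w)=e^r\big(1,\,w,\,u(w)+r\big),
\end{equation}
where $u$ is a function of $l\ge0$ variables with $D^2u>0$ and $\det D^2u=1$. For
$l=0$ this means the curve $e^r(1,r)$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:1.2}
Put $A=\frac n{n+2}$. For $a,k\in\R$, let $f(r)$ be a positive, nonconstant, real
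analytic solution of
\begin{equation}\label{eqn:1.3}
f'^2=P(f^2),\qquad P(\tau):=k-\varepsilon\tau+\big(A\tau+a\tau^{-n/2}\big)^2,
\end{equation}
on an interval $I$, and put
\begin{equation}\label{eqn:1.4}
\mu=Af+af^{-n-1},\qquad \lambda=nf-(n-1)\mu .
\end{equation}
Let $\varphi:N^{n-1}\to\R^n$ be an affine hypersphere of affine mean curvature $k$.
If $k\ne0$ we take its center as origin, and if $k=0$ we denote its constant affine
normal by $\eta$. The {\it warped hypersurface} over $\varphi$ with profile $f$ is
the map $x:I\times N\to\R^n\times\R$ given by
\begin{equation}\label{eqn:1.5}
x=\begin{cases}
\Big(fe^{\int\mu\,dr}\,\varphi,\ (f\mu-f')\,e^{\int(\lambda-\mu)dr}\Big),&k\ne0,\\[2mm]
fe^{\int\mu\,dr}\Big(\varphi+\eta\displaystyle\int\frac{dr}{f(f\mu-f')},\ 1\Big),&k=0.
\end{cases}
\end{equation}
\end{definition}

Our main result says that there are no other examples.

\begin{theorem}\label{thm:1.2}
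A centroaffine hypersurface $x:M^n\to\R^{n+1}$ $(n\ge3)$ is a Tchebychev hypersurface
if and only if one of the following holds, up to centroaffine equivalence:
\begin{enumerate}
\item[(i)] near every point, $x$ is an admissible Calabi composition;
\item[(ii)] $x(M^n)$ is an open part of a hyperquadric;
\item[(iii)] near every point, $x$ is a warped hypersurface.
\end{enumerate}
Case {\rm(i)} occurs if and only if $\cT\equiv0$. In case {\rm(iii)}, $\|T\|=f$ and
$\cT=f'\,{\rm id}$.
\end{theorem}

\begin{corollary}\label{cor:1.1}
If $n\ge3$ and the Tchebychev vector field of a Tchebychev hypersurface vanishes at
one point, then the hypersurface is an open part of a hyperquadric or a proper affine
hypersphere centered at the origin.
\end{corollary}

As $T$ is a gradient, it has a zero on every hyperovaloid. So for $n\ge3$,
Theorem \ref{thm:1.1} follows from Corollary \ref{cor:1.1} and the theorem of Blaschke
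and Deicke. We can also drop boundedness from Theorem \ref{thm:1.1}.

\begin{theorem}\label{thm:1.3}
Suppose that a Tchebychev hypersurface of $\R^{n+1}$ $(n\ge3)$ is the boundary of a
convex domain, bounded or not, which contains the origin. Then it is a hyperquadric.
\end{theorem}

For completeness of the centroaffine metric, the answer depends on the dimension.

\begin{theorem}\label{thm:1.4}
Up to coverings and centroaffine equivalence, the Tchebychev hypersurfaces of
$\R^{n+1}$ $(n\ge3)$ with complete centroaffine metric are exactly:
\begin{enumerate}
\item[(i)] the admissible Calabi compositions of complete factors;
\item[(ii)] the ellipsoids and elliptic paraboloids enclosing the origin, and the
ellipsoids through the origin with that point removed;
\item[(iii)] the warped hypersurfaces over a round sphere whose profile is defined on
all of $\R$.
\end{enumerate}
Case {\rm(iii)} occurs if and only if $n\ge9$. Its members have $\varepsilon=1$ and
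$a<0<k$, and they are not hyperquadrics. For every $n\ge9$ some of them have periodic
profile.
\end{theorem}

\begin{corollary}\label{cor:1.2}
Let $n\ge2$. The assertion ``every Tchebychev hypersurface of $\R^{n+1}$ with complete
centroaffine metric lies in a hyperquadric or satisfies $\cT=0$'' is true if and only
if $3\le n\le8$.
\end{corollary}

Surfaces are treated in Section \ref{sect:7}. They are described locally by one
ordinary differential equation, and Corollary \ref{cor:1.1} fails for them.

\begin{remark}\label{rem:1.1}
In \cite{CHV}, the fact that $T$ is an eigenvector of $K_T$ comes from the absence of
harmonic vector fields on a sphere. Our key step, Proposition \ref{prop:4.1}, is that
this holds for local reasons whenever $n\ge3$ and $\cT\not\equiv0$. From \cite{CHV} we
use the local result quoted as Lemma \ref{lem:2.3}.

The constructions have earlier sources. Lemma \ref{lem:3.1} is a version of
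\cite[Proposition 3.2]{CHV}; see also the theorem of Cao and Wang as strengthened by
Szancer \cite{S}. Calabi compositions with general weights appear in \cite{LiW,CHM},
and \eqref{eqn:1.2} is a type II Calabi product in the sense of Lei, Xu and Zhao
\cite{LXZ} (see also \cite{SXX}). For $\beta=\varepsilon$, the algebra used in
Section \ref{sect:4} is the familiar one attached to the Hessian metric on the cone
over the hypersurface.
\end{remark}

\section{Preliminaries}\label{sect:2}

In this section, we fix the notation and collect the known facts that we use; see
\cite{LSZH,W} for background. The centroaffine Gauss formula is
\begin{equation}\label{eqn:2.1}
D_Xx_*Y=x_*\big(\hn_XY+K(X,Y)\big)-\varepsilon h(X,Y)x,
\end{equation}
where the sign $\varepsilon$ makes $h$ positive definite. Write $K_XY=K(X,Y)$ and
$(X\wedge Y)Z=h(Y,Z)X-h(X,Z)Y$. The form $h(K_XY,Z)$ is totally symmetric. The Codazzi
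equation says that $h((\hn_WK)(X,Y),Z)$ is totally symmetric, and the Gauss equation is
\begin{equation}\label{eqn:2.2}
\hat R(X,Y)=\varepsilon X\wedge Y-[K_X,K_Y].
\end{equation}
Conversely, on a simply connected manifold, any $(h,K)$ with these properties comes
from a centroaffine immersion. The Tchebychev form $T^\sharp=h(T,\cdot)$ is given by
\begin{equation}\label{eqn:2.3}
nT^\sharp(X)=\Tr K_X
=X\log\frac{|\det(x,\partial_1x,\dots,\partial_nx)|}{\sqrt{\det(h_{ij})}} .
\end{equation}
The hypersurface lies in a hyperquadric if and only if the traceless tensor
\begin{equation}\label{eqn:2.4}
\tilde K(X,Y)=K(X,Y)-A\big[h(X,Y)T+h(X,T)Y+h(Y,T)X\big]
\end{equation}
vanishes, and in that case it is a Tchebychev hypersurface \cite{LSW}.

We use three classical facts about affine hyperspheres \cite{Ca,CY,LSZH}. An elliptic
one with complete Blaschke metric is an ellipsoid. A parabolic one with complete
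Blaschke metric is a paraboloid. A Euclidean complete one has complete Blaschke metric.

\begin{lemma}\label{lem:2.1}
A Tchebychev hypersurface of dimension $n\ge2$ is real analytic.
\end{lemma}
\begin{proof}
Write it locally as a graph $x_{n+1}=u(x_1,\dots,x_n)$ and put $v=u-\sum x_iu_i$. Then
$h_{ij}=\pm u_{ij}/v$, and \eqref{eqn:2.3} gives $-2nT^\sharp=d\psi$ with
$\psi=\log|\det D^2u|-(n+2)\log|v|$. The traceless Hessian of $\psi$ vanishes. Taking
its double divergence, we obtain
$$
\tfrac{n-1}n\,h^{ij}h^{kl}u^{pq}\,u_{ijklpq}=G(x_1,\dots,x_n,u,Du,\dots,D^5u),
$$
where $(u^{pq})=(D^2u)^{-1}$ and $G$ is analytic. This equation is elliptic, and
smooth solutions of analytic elliptic equations are analytic \cite{M}.
\end{proof}

The next lemma lists standard properties of closed conformal vector fields.

\begin{lemma}[cf. {\cite[Lemma 1]{RU}}, {\cite[Lemma 3.1]{CHV}}]\label{lem:2.2}
Let $\hn T=\alpha\,{\rm id}$ with $T\not\equiv0$. Then $\alpha\ne0$ at each zero of
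$T$. On $\{T\ne0\}$ there is a function $c$ with
\begin{equation}\label{eqn:2.5}
d\alpha=-c\,T^\sharp,\qquad dc\wedge T^\sharp=0,\qquad \hat R(X,Y)T=c\,(X\wedge Y)T .
\end{equation}
Locally on this set, $M^n=I\times N$, $h=dr^2+f(r)^2g$, $T=f\partial_r$ and $\alpha=f'$.
\end{lemma}

\begin{lemma}[{\cite[Proposition 3.1]{CHV}}]\label{lem:2.3}
Suppose that on a Tchebychev hypersurface with $n\ge3$ the field $T$ has no zeros and
$K_TT$ is a multiple of $T$. Then either $\cT\equiv0$, or at every point $K_T$ is a
multiple of the identity on $T^\perp$.
\end{lemma}

\section{The model hypersurfaces}\label{sect:3}

In this section, we compute the invariants of the two families of the Introduction.

\begin{lemma}\label{lem:3.1}
Let $x:I\times N\to\R^{n+1}$ $(n\ge2)$ be a centroaffine hypersurface with
$h=dr^2+f(r)^2g$. Put $\xi=\partial_r$, and assume that $T$ is a multiple of $\xi$ and
\begin{equation}\label{eqn:3.1}
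K(\xi,\xi)=\lambda\xi,\qquad K(\xi,X)=\mu X\quad(X\in TN).
\end{equation}
Then $\lambda,\mu$ depend only on $r$, they satisfy
\begin{equation}\label{eqn:3.2}
\mu'=(\lambda-2\mu)f'/f,\qquad f''/f=\mu(\lambda-\mu)-\varepsilon,
\end{equation}
and $k:=f'^2+\varepsilon f^2-f^2\mu^2$ is constant. Up to a linear transformation, $x$
is given by \eqref{eqn:1.5}, where $\varphi$ is an affine hypersphere with Blaschke
metric $g$ and affine mean curvature $k$. The difference tensor of $\varphi$ is the
$TN$-component $K'$ of $K|_{TN\times TN}$.

Conversely, for any solution of \eqref{eqn:3.2} and any such $\varphi$, formula
\eqref{eqn:1.5} defines a centroaffine hypersurface with all these properties.
\end{lemma}
\begin{proof}
Let $X,Y$ be vector fields on $N$. We have
$$
(\hn_XK)(\xi,\xi)=X(\lambda)\xi+(\lambda-2\mu)\tfrac{f'}fX,\qquad
(\hn_\xi K)(X,\xi)=\xi(\mu)X .
$$
So the Codazzi equation gives $X(\lambda)=0$ and the first equation of \eqref{eqn:3.2}.
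As $nT^\sharp=(\lambda+(n-1)\mu)dr$ is closed, also $X(\mu)=0$. The second equation is
\eqref{eqn:2.2} for $\hat R(X,\xi)\xi$. Differentiation now gives $k'=0$.

Put $\nu_\pm=\mu\pm f'/f$, $\gamma=fe^{\int\mu}$ and
$\omega=f^{-2}e^{\int(\lambda-2\mu)}$. From \eqref{eqn:3.2} we get
\begin{equation}\label{eqn:3.3}
\nu_+'=\nu_+(\lambda-\nu_+)-\varepsilon,\qquad
f^2(\nu_+\nu_--\varepsilon)=-k,\qquad (f^2\nu_-\omega)'=k\omega .
\end{equation}
With $\nabla'=\nabla^g+K'$, formula \eqref{eqn:2.1} consists of the equations
\begin{gather}
x_{rr}=\lambda x_r-\varepsilon x,\qquad D_Xx_r=\nu_+x_*X,\label{eqn:3.4}\\
D_Xx_*Y=x_*\nabla'_XY+f^2g(X,Y)(\nu_-x_r-\varepsilon x).\label{eqn:3.5}
\end{gather}
In terms of $\zeta:=x_r-\nu_+x$, the system \eqref{eqn:3.4} reads
\begin{equation}\label{eqn:3.6}
x_r=\nu_+x+\zeta,\qquad \zeta_r=(\lambda-\nu_+)\zeta,\qquad D_X\zeta=0 .
\end{equation}
Fix a primitive $\theta$ of $\omega$. The general solution of \eqref{eqn:3.6} is
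\begin{equation}\label{eqn:3.7}
x=\gamma\,(\psi+\theta C),\qquad \psi:N\to\R^{n+1},\quad C\in\R^{n+1}.
\end{equation}
It is a centroaffine immersion if and only if $\psi$, $\psi_*TN$ and $C$ span
$\R^{n+1}$. Equation \eqref{eqn:3.5} becomes
\begin{equation}\label{eqn:3.8}
D_X\psi_*Y=\psi_*\nabla'_XY+g(X,Y)\eta,\qquad \eta=-k\psi+(f^2\nu_-\omega-k\theta)C .
\end{equation}
The coefficient of $C$ is constant by \eqref{eqn:3.3}. In particular, $K'$ does not
depend on $r$.

If $k\ne0$, choose $\theta=f^2\nu_-\omega/k$. Then $\eta=-k\psi$, and $\psi$ lies in a
fixed linear hyperplane complementary to $C$. If $k=0$, then $\nu_-\ne0$ by
\eqref{eqn:3.3}, $\eta$ is a nonzero constant multiple of $C$, and
$\theta C=\eta\int dr/(f^2\nu_-)$. In this case $\psi$ lies in a fixed affine
hyperplane parallel to $\eta$ which misses the origin. In both cases we obtain
\eqref{eqn:1.5}. Finally $\Tr K'_X=nh(T,X)=0$. So \eqref{eqn:3.8} is the Gauss formula
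of an affine hypersphere with its Blaschke normalization, for a suitable constant
volume form. All the steps after \eqref{eqn:3.3} are reversible, which proves the
converse.
\end{proof}

\begin{lemma}\label{lem:3.2}
A warped hypersurface is a Tchebychev hypersurface with $h=dr^2+f^2g$,
$T=f\partial_r$ and $\cT=f'\,{\rm id}$. If $a\ne0$, it does not lie in a hyperquadric.
\end{lemma}
\begin{proof}
When $\lambda=nf-(n-1)\mu$, the first equation of \eqref{eqn:3.2} reads
$(f^{n+1}\mu)'=nf^{n+1}f'$, and its general solution is \eqref{eqn:1.4}. Equation
\eqref{eqn:1.3} says that $k=f'^2+\varepsilon f^2-f^2\mu^2$. Since $f'$ has isolated
zeros, differentiating this gives the second equation of \eqref{eqn:3.2}. Now apply
Lemma \ref{lem:3.1}, and note that $\tilde K(\xi,X)=af^{-n-1}X$.
\end{proof}

\begin{lemma}\label{lem:3.3}
An admissible Calabi composition is a centroaffine hypersurface with $\cT=0$. Its
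metric is the Riemannian product of the Euclidean space $\R^m$ and the manifolds
$(M_i,|p_i|h_i)$, where $h_i$ is the centroaffine metric of $y_i$.
\end{lemma}
\begin{proof}
Each factor of positive dimension has parallel Tchebychev form and has type
$\varepsilon_i=-\operatorname{sgn}p_i$. This is clear for affine hyperspheres. The
spirals and the curve $e^r(1,r)$ solve $y''=\lambda y'-y$ with constant $\lambda$,
after the parameter is rescaled. For \eqref{eqn:1.2} with $l\ge1$, use
Lemma \ref{lem:3.1} with $f=\mu=\varepsilon=1$ and $\lambda=2$.

Since $\sum p_i\ne0$, the map \eqref{eqn:1.1} is a centroaffine immersion. Consider
the linear form which equals $p_i$ on $e^{s_i}y_i$ and vanishes on every $y_{i*}TM_i$.
It annihilates $x_*TM^n$ and equals $-\varepsilon$ on $x$. Applying it to
\eqref{eqn:2.1} gives
$$
h=\sum p_i\,ds_i^2+\sum|p_i|h_i .
$$
The first sum is positive definite on $\{\sum p_is_i=0\}$. Indeed, for $\varepsilon=1$
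this hyperplane is the orthogonal complement of the timelike vector $(1,\dots,1)$ in a
Lorentzian space. By \eqref{eqn:2.3},
$nT^\sharp=\sum(\dim V_i)\,ds_i+\sum(\dim M_i)\,T_i^\sharp$, and this form is parallel.
\end{proof}

\section{Local structure of the Tchebychev hypersurfaces}\label{sect:4}

In this section, $x$ is a Tchebychev hypersurface with $n\ge3$ and $T\not\equiv0$. We
work on a connected open set $U\subset\{T\ne0\}$, which we shrink when needed. With
$c$ as in \eqref{eqn:2.5}, put $\beta=\varepsilon-c$ and
$$
Q(X,Y):=[K_X,K_Y]-\beta X\wedge Y=c\,X\wedge Y-\hat R(X,Y).
$$
This tensor has the symmetries of a curvature tensor. By \eqref{eqn:2.5}, its nullity
space $\mathcal N=\{X\mid Q(X,\cdot)=0\}$ contains $T$.

We adjoin a unit $e$ to $TU$ and define a commutative product on $TU\oplus\R e$ by
\begin{equation}\label{eqn:4.1}
X\circ Y=K(X,Y)-\beta h(X,Y)e .
\end{equation}
Let $L_v$ be multiplication by $v$. Then $[L_X,L_Y]Z=Q(X,Y)Z$ and $[L_X,L_Y]e=0$.
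Hence $X\in\mathcal N$ if and only if $L_X$ commutes with every $L_v$.

\begin{lemma}\label{lem:4.1}
If $T$ and $K_TT$ are linearly independent on $U$, then $c$ is constant on $U$.
\end{lemma}
\begin{proof}
We have $L_{T\circ T}v=L_vL_TT=L_TL_vT=L_T^2v$. So $L_{T\circ T}$ commutes with every
$L_v$, and $K_TT\in\mathcal N$. We now argue as in Schur's lemma. Choose orthonormal
fields $\xi=T/\|T\|$, $V$, $X$ with $V$ in the span of $T$ and $K_TT$; this uses
$n\ge3$. By the Leibniz rule, the $4$-linear form $\hn_WQ$ vanishes whenever two of
its four arguments are taken from $\xi,V$. Take the cyclic sum of
$(\hn_\xi\hat R)(V,X)$ over $\xi,V,X$, apply it to $X$, and pair the result with $V$.
All terms containing $Q$ drop out, and the second Bianchi identity gives $\xi(c)=0$.
By \eqref{eqn:2.5}, $dc=0$.
\end{proof}

In the next two lemmas we assume that $\beta$ is constant. We define a bundle of
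algebras $E$ with an inner product as follows.
\begin{itemize}
\item If $\beta\ne0$, then $E=TU\oplus\R e$ with the product \eqref{eqn:4.1}. The
inner product extends $h$ by $e\perp TU$ and $\ip ee=-1/\beta$, and we put $\hn e=0$.
\item If $\beta=0$, then $E=TU$ with the product $K$ and the inner product $h$.
\end{itemize}
Let $\pi:E\to TU$ be the orthogonal projection, and write $\hn_z$ for $\hn_{\pi z}$.
The form $F(u,v,w)=\ip{u\circ v}w$ is totally symmetric. By the Codazzi equation, so is
$$
S(z,u,v,w):=(\hn_zF)(u,v,w)=h\big((\hn_{\pi z}K)(\pi u,\pi v),\pi w\big).
$$
Define the section $t$ of $E$ by $\ip tv=\Tr L_v$. With $\delta:=-(n+1)\beta$, we have
\begin{equation}\label{eqn:4.2}
t=nT+\delta e,\qquad \hn_zt=n\alpha\,\pi z .
\end{equation}

The operator $\Sigma:=L_t$ is self-adjoint and commutes with every $L_v$. We extend
all tensors complex multilinearly. After shrinking $U$, the distinct eigenvalues
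$\sigma_i$ of $\Sigma$ and its generalized eigenspaces $E_i\subset E\otimes\mathbb C$
are smooth, and $\Sigma$ is diagonalizable either everywhere or nowhere. When
$\sigma_i$ is real, we also write $E_i$ for the real form. The $E_i$ are mutually
orthogonal nondegenerate ideals, so $E_i\circ E_j=0$ for $i\ne j$.

Put $d_i=\dim E_i$, and let $t_i$ be the component of $t$ in $E_i$. Then
$t_i=\sum b\circ b$, summed over an orthonormal basis of $E_i$. If $\beta\ne0$, the
component $e_i$ of $e$ is a unit of $E_i$, and we put $p_i=\ip{e_i}{e_i}$.

\begin{lemma}\label{lem:4.2}
Let $\beta\ne0$. If $\Sigma$ is diagonalizable on $E_i$, then
\begin{equation}\label{eqn:4.3}
t_i=\sigma_ie_i,\qquad \sigma_ip_i=d_i .
\end{equation}
If $\sigma_i$ is not real, then $d_i=1$. If $\Sigma$ is not diagonalizable on $E_i$,
then $E_i$ is real and Lorentzian, $\sigma_i=0$, and $Z=t_i$ is a nonzero null vector
with
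\begin{equation}\label{eqn:4.4}
Z\circ v=d_i^{-1}\ip Zv\,Z\qquad(v\in E).
\end{equation}
\end{lemma}
\begin{proof}
We have $t_i=\Sigma e_i$ and $\ip{t_i}{e}=\ip t{e_i}=\Tr L_{e_i}=d_i$, which gives
\eqref{eqn:4.3}. The inner product on $E$ has index at most one. If $\sigma_i$ is not
real, the real form of $E_i\oplus\bar E_i$ has signature $(d_i,d_i)$, so $d_i=1$.

In the last case $E_i$ must therefore be real and Lorentzian, so $\beta>0$ and $e$ is
timelike. Put $Z=t_i-\sigma_ie_i$. The operator $L_Z$ is nonzero and nilpotent, and it
commutes with all $L_v$. Hence $Z^j:=L_Z^je$ satisfies $L_{Z^j}=L_Z^j$. Let $q\ge1$ be
maximal with $Z^q\ne0$. Then $\ip{Z^q}{Z^q}=\ip{Z^{2q}}e=0$, so $\ip{Z^q}e\ne0$. For
$j\ge1$,
$$
0=\Tr L_Z^j=\ip t{Z^j}=\sigma_i\ip e{Z^j}+\ip e{Z^{j+1}} .
$$
Taking $j=q$ gives $\sigma_i=0$. If $q\ge2$, then $j=q-1$ gives a contradiction. So
$L_Z^2=0$, and the image of $L_Z$ is totally isotropic, hence equal to $\R Z$. Pairing
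$Z\circ v$ with $e$ yields \eqref{eqn:4.4}.
\end{proof}

If $E_i$ has a unit $e_i$ and $j\ne i$, we put
$$
\Phi_{ij}(u,w)=\ip{\hn_ue_i}w,\qquad u\in E_i,\ w\in E_j .
$$

\begin{lemma}\label{lem:4.3}
Let $i\ne j$, suppose that $E_i$ has a unit, and let $u,w$ be sections of $E_i,E_j$.
Then
\begin{equation}\label{eqn:4.5}
\ip{\hn_zu}w=\begin{cases}\Phi_{ij}(z\circ u,w),&z\in E_i,\\
0,&z\in E_l,\ l\ne i,j.\end{cases}
\end{equation}
If moreover $E_j$ has a unit or $t_j=0$, then
\begin{equation}\label{eqn:4.6}
\Phi_{ij}(\Sigma u,w)+\Phi_{ij}(u,\Sigma w)=n\alpha\beta\ip ue\ip we,
\end{equation}
where the right side is read as $0$ if $\beta=0$.
\end{lemma}
\begin{proof}
The form $F$ vanishes as soon as two of its arguments lie in different ideals.
Differentiating, we see that $S$ vanishes as soon as three arguments lie in three
different ideals, and that
\begin{equation}\label{eqn:4.7}
S(z,u,v,w)=-\ip{u\circ v}{\hn_zw}=\ip{\hn_z(u\circ v)}w
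\qquad(u,v\in E_i,\ w\in E_j).
\end{equation}
No unit is needed for this. In particular $\ip{\hn_zu}w=S(z,u,e_i,w)$, which is zero
for $z\in E_l$. For $z\in E_i$ it equals $S(e_i,z,u,w)=\ip{\hn_{e_i}(z\circ u)}w$, so
it depends only on $z\circ u$. Replacing $(z,u)$ by $(z\circ u,e_i)$ proves
\eqref{eqn:4.5}.

Next, sum $S(u,w,b,b)$ over an orthonormal basis adapted to the ideals. By
\eqref{eqn:4.7} and \eqref{eqn:4.2},
$$
\ip{\hn_ut_i}w+\ip{\hn_wt_j}u=n\alpha\,h(\pi u,\pi w)=n\alpha\beta\ip ue\ip we .
$$
The first term is $\Phi_{ij}(\Sigma u,w)$. If $t_j=0$, then $\Sigma w=0$ and we are
done. If $E_j$ has a unit, the second term is $\Phi_{ji}(\Sigma w,u)$. By
\eqref{eqn:4.7}, both $\Phi_{ij}(u,w)$ and $\Phi_{ji}(w,u)$ equal $-S(u,w,e_i,e_j)$.
This gives \eqref{eqn:4.6}.
\end{proof}

We come to the key step.

\begin{proposition}\label{prop:4.1}
On a Tchebychev hypersurface with $n\ge3$ and $\cT\not\equiv0$, the vector $K_TT$ is
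everywhere a multiple of $T$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma \ref{lem:2.1}, we can choose $U$ so that $\alpha\ne0$ and
$T,K_TT$ are independent on $U$. By Lemma \ref{lem:4.1}, $c$ and $\beta$ are constant.

\vskip1mm
{\bf Claim 1}. {\it $\beta\ne0$.}
\vskip1mm

Assume $\beta=0$. Then $\Sigma$ is diagonalizable over $\R$, and
$\|t_i\|^2=\Tr L_{t_i}=d_i\sigma_i$. So either $\sigma_i=0$ and $t_i=0$, or
$\sigma_i>0$ and $t_i/\sigma_i$ is a unit of $E_i$. Since $t$ is not an eigenvector of
$\Sigma$, there are two positive eigenvalues $\sigma_1,\sigma_2$. By \eqref{eqn:4.6},
all $\Phi_{1j}$ and $\Phi_{2j}$ vanish. By \eqref{eqn:4.5}, $E_1$ and $E_2$ are then
parallel along $E_1\oplus E_2$, and in particular $E_1\oplus E_2$ is integrable. Hence
$h(\hat R(u,w)w,u)=0$ for unit vectors $u\in E_1$, $w\in E_2$. But $[K_u,K_w]=0$, so
\eqref{eqn:2.2} gives the value $\varepsilon\ne0$.

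\vskip1mm
{\bf Claim 2}. {\it $\Sigma$ is diagonalizable and has at least three distinct
eigenvalues.}
\vskip1mm

If $\Sigma$ is not diagonalizable, take $Z=t_i$ as in Lemma \ref{lem:4.2}. Since $Z$
is null and $Z\circ Z=0$, equations \eqref{eqn:4.2} and \eqref{eqn:4.5} give
$$
n\alpha\|\pi Z\|^2=\ip{\hn_Zt}Z=\ip{\hn_ZZ}Z-\sum_{j\ne i}\ip{\hn_ZZ}{t_j}=0 .
$$
This is impossible, because a nonzero null vector is not a multiple of $e$. The second
assertion holds because $e,\Sigma e,\Sigma^2e$ are independent.

\vskip1mm
Put $\rho=-2n\alpha\beta\ne0$ and $\kappa=-\beta c$. For three distinct eigenvalues
$\sigma_i,\sigma_j,\sigma_l$, let $\chi_1,\chi_2,\chi_3$ be their elementary symmetric
functions, and put
$$
\Pi=(\sigma_i+\sigma_j)(\sigma_j+\sigma_l)(\sigma_l+\sigma_i)=\chi_1\chi_2-\chi_3 .
$$

{\bf Claim 3}. {\it Any three distinct eigenvalues satisfy $\Pi\ne0$ and}
\begin{equation}\label{eqn:4.8}
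\rho^2\chi_2=\kappa(\chi_1-\delta)\,\Pi .
\end{equation}

All $p_i$ are nonzero by \eqref{eqn:4.3}. So \eqref{eqn:4.6} shows that
$\sigma_i+\sigma_j\ne0$ for $i\ne j$, and that
$$
\Phi_{ij}(u,w)=-\frac{\rho}{2(\sigma_i+\sigma_j)}\ip ue\ip we .
$$
By \eqref{eqn:4.5}, $\hn_{e_i}e_j$ lies in $E_i\oplus E_j$, and
$\ip{\hn_{e_i}e_j}u=-\Phi_{ij}(u,e_j)$ for $u\in E_i$. Since $\hn e=0$, we also have
$\ip{\hn_{e_i}e_j}w=-\Phi_{ij}(e_i,w)$ for $w\in E_j$. Thus
$$
\hn_{e_i}e_j=\frac{\rho}{2(\sigma_i+\sigma_j)}(p_je_i+p_ie_j)\qquad(i\ne j).
$$
This is symmetric in $i,j$, so the complex vector fields $\partial_i:=\pi e_i$ commute.
Pairing with $e$, and using \eqref{eqn:4.3}, \eqref{eqn:2.5} and \eqref{eqn:4.2}, we
obtain for $i\ne j$
\begin{equation}\label{eqn:4.9}
\partial_ip_j=\frac{\rho\,p_ip_j}{\sigma_i+\sigma_j},\qquad
\partial_i\sigma_j=-\frac{\rho\,p_i\sigma_j}{\sigma_i+\sigma_j},\qquad
\partial_i\rho=-2\kappa(\sigma_i-\delta)p_i .
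\end{equation}
Therefore, for distinct $i,j,l$,
\begin{align*}
\frac1{p_ip_l}\,\partial_l\Big(\frac{\partial_ip_j}{p_j}\Big)
&=-\frac{2\kappa(\sigma_l-\delta)}{\sigma_i+\sigma_j}
+\frac{\rho^2}{(\sigma_i+\sigma_j)(\sigma_i+\sigma_l)}\\
&\qquad+\frac{\rho^2}{(\sigma_i+\sigma_j)^2}
\Big(\frac{\sigma_i}{\sigma_i+\sigma_l}+\frac{\sigma_j}{\sigma_j+\sigma_l}\Big)\\
&=2\kappa+\frac{\rho^2\sigma_j}\Pi
+\frac2{\sigma_i+\sigma_j}\Big(\frac{\rho^2\chi_2}\Pi-\kappa(\chi_1-\delta)\Big).
\end{align*}
The left side is symmetric in $i,l$, and $\sigma_i\ne\sigma_l$. This proves
\eqref{eqn:4.8}.

\vskip1mm
{\bf Claim 4}. {\it There are exactly three distinct eigenvalues.}
\vskip1mm

Suppose that there are four, with elementary symmetric functions
$\Gamma_1,\dots,\Gamma_4$. Put $q(w)=w^2-\Gamma_1w+\Gamma_2$. The triple obtained by
omitting the eigenvalue $w$ has $\chi_1=\Gamma_1-w$, $\chi_2=q(w)$ and
$\Pi=\Gamma_1q(w)-\Gamma_3$. By \eqref{eqn:4.8}, the polynomial
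$$
\rho^2q(w)-\kappa(\Gamma_1-\delta-w)\big(\Gamma_1q(w)-\Gamma_3\big)
$$
has four distinct roots. But its degree is three if $\kappa\Gamma_1\ne0$, and two
otherwise.

\vskip1mm
We label the three eigenvalues by $1,2,3$. The point $(p_1,p_2,p_3)$ lies in the
complex affine plane
$$
\mathcal P=\{p_1+p_2+p_3=(n+1)/\delta\},
$$
which does not pass through the origin.

\vskip1mm
{\bf Claim 5}. {\it $\chi_1=\delta$ and $\chi_2=0$ on $U$.}
\vskip1mm

Write $w_{ij}=\partial_ip_j$ for $i\ne j$. As $\sum p_i$ is constant and
$\sum\sigma_ip_i=n+1$, equation \eqref{eqn:4.9} gives
$$
\det(\partial_ip_j)_{i,j\le2}=w_{12}w_{13}+w_{12}w_{23}+w_{13}w_{23}
=\frac{(n+1)\rho^2p_1p_2p_3}{\delta\,\Pi}\,(\chi_1-\delta).
$$
Suppose that $\chi_1\ne\delta$ on an open set. There $dp_1\wedge dp_2\ne0$, so $p_1$
and $p_2$ satisfy no nontrivial polynomial relation: differentiating one of least
degree would give one of smaller degree. By \eqref{eqn:2.5}, $\alpha^2+c\|T\|^2$ is
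constant. By \eqref{eqn:4.2}, $n^2\|T\|^2$ differs from $\ip tt=\sum d_i\sigma_i$ by a
constant. So \eqref{eqn:4.8} takes the form
$$
\Big(C_1+C_2\sum d_i\sigma_i\Big)\chi_2=\kappa(\chi_1-\delta)\Pi,\qquad
\sigma_i=d_i/p_i,
$$
with constants $C_1,C_2$. This must be an identity of rational functions on
$\mathcal P$. Along the line $p_1=0$, the left side has a pole of order at most two.
On the right side, the coefficient of $p_1^{-3}$ is $\kappa d_1^3(d_2/p_2+d_3/p_3)$,
and the last factor does not vanish identically on that line. Hence $\kappa=0$. Now
\eqref{eqn:4.8} gives $\chi_2=0$, that is, $\sum p_i/d_i=0$. This is a nontrivial
relation on $\mathcal P$, a contradiction. So $\chi_1=\delta$, and then $\chi_2=0$ by
\eqref{eqn:4.8}.

\vskip1mm
To finish, put $q_i=1/\sigma_i=p_i/d_i$. By Claim 5,
\begin{gather*}
\sum q_i=0,\qquad \sum d_iq_i=\frac{n+1}\delta\ne0,\\
\Big(\sum d_iq_i\Big)(q_1q_2+q_2q_3+q_3q_1)=(n+1)q_1q_2q_3 .
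\end{gather*}
By the first two equations the $d_i$ are not all equal, say $d_1\ne d_2$. The third
equation is homogeneous and fails at $(1,-1,0)$. So it defines finitely many lines
through the origin in the plane $\sum q_i=0$. Each line contains at most one solution
of the second equation. Hence the $p_i$ are constant, which contradicts
\eqref{eqn:4.9}.
\end{proof}

The same algebra settles the case of vanishing shape operator.

\begin{proposition}\label{prop:4.2}
A centroaffine hypersurface with $n\ge3$ and $\cT\equiv0$ is an admissible Calabi
composition near every point. If $(M^n,h)$ is complete and simply connected, this
holds globally and the factors are complete.
\end{proposition}
\begin{proof}
If $T=0$, take $m=0$. Otherwise $T$ has no zeros, $c=0$ and $\beta=\varepsilon$. So
$E$ and $\Sigma$ are defined on all of $M^n$, and $e$ and $t$ are parallel.

\vskip1mm
{\bf Claim 6}. {\it $\Sigma$ is parallel.}
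\vskip1mm

By Lemma \ref{lem:2.1} it suffices to prove this on $U$. We may assume that each
$\sigma_i+\sigma_j$ $(i\ne j)$ vanishes either everywhere or nowhere on $U$. In the
latter case \eqref{eqn:4.6} gives $\Phi_{ij}=0$, because the operator acting on
$\Phi_{ij}$ there has the single eigenvalue $\sigma_i+\sigma_j$. By \eqref{eqn:4.5},
$E_l$ is parallel as soon as $\Phi_{lj}=\Phi_{jl}=0$ for all $j\ne l$.

Suppose that $\sigma_0+\sigma_1=0$. By \eqref{eqn:4.3}, positive definite ideals have
positive eigenvalues. So Lemma \ref{lem:4.2} shows that $\varepsilon=1$, that $\Sigma$
is diagonalizable, and that $E_0\oplus E_1$ is the complexification of a Lorentzian
subspace. The other $E_l$ are positive definite, and no other pair of eigenvalues has
sum zero. These $E_l$ are therefore parallel. Hence so are $e_0+e_1$ and
$t_0+t_1=\sigma_0(e_0-e_1)$. Moreover,
$$
\frac{d_0-d_1}{\sigma_0}=p_0+p_1=-1-\sum_{l\ge2}p_l
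$$
is a nonzero constant. So $\sigma_0$ is constant, $e_0$ and $e_1$ are parallel, and
$\Phi_{01}=\Phi_{10}=0$.

Thus in every case all $E_i$ are parallel, and so are all $e_i$ and $t_i$. The claim
follows from \eqref{eqn:4.3} and \eqref{eqn:4.4}.

\vskip1mm
From now on we merge a pair of conjugate ideals, if there is one, into one real ideal.
We get a parallel decomposition $E=E_0\oplus\cdots\oplus E_m$ into real ideals over
$M^n$, with parallel units $e_i$. All of them are positive definite, except that $E_0$
has index one if $\varepsilon=1$. The constants $p_i=\ip{e_i}{e_i}$ have sum
$-\varepsilon$, so they have the signs required in Definition \ref{def:1.1}.

The tangent bundle is the orthogonal sum of the parallel distributions
$$
\mathfrak D_i=E_i\cap e_i^\perp,\qquad
\mathfrak D_*=\Big\{\sum c_ie_i\ \Big|\ \sum p_ic_i=0\Big\}.
$$
By the de Rham theorem, $M^n$ splits accordingly as
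$\R^m\times M_0\times\cdots\times M_m$. The splitting is local in general, and global
in the complete simply connected case. The flat factor is parametrized by functions
$s_i$ with $ds_i(X)=\ip X{e_i}/p_i$ and $\sum p_is_i=0$.

Define $\iota:E\to\R^{n+1}$ by $\iota(e)=x$ and $\iota(X)=x_*X$. Then \eqref{eqn:2.1}
says that
$$
D_X\iota(v)=\iota(\hn_Xv+X\circ v).
$$
So $V_i=\iota(E_i)$ is a fixed subspace. Put $y_i=e^{-s_i}\iota(e_i)$, so that
\eqref{eqn:1.1} holds. We have $dy_i(X)=e^{-s_i}\iota(X^{\mathfrak D_i})$, where the
superscript denotes orthogonal projection. Hence $y_i$ is a centroaffine immersion of
$M_i$ into $V_i$. For vector fields $X,Y$ on $M_i$,
$$
D_Xy_{i*}Y=y_{i*}\big(\hn_XY+(X\circ Y)^{\mathfrak D_i}\big)+p_i^{-1}h(X,Y)y_i .
$$
Thus $y_i$ has type $-\operatorname{sgn}p_i$ and metric $h_i=h/|p_i|$. Its difference
tensor $K^i$ satisfies $\Tr K^i_X=\Tr L_X=\ip{t_i}X$. If $t_i\in\R e_i$, then $y_i$ is
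a point or a proper affine hypersphere centered at the origin. By Lemma \ref{lem:4.2},
only two cases remain, both with $\varepsilon=1$ and $i=0$.

\vskip1mm
{\bf Case I}. $\dim E_0=2$ and $\Sigma$ has non-real eigenvalues. The unit tangent
$\xi$ of $(M_0,h_0)$ satisfies $\xi\circ\xi=\lambda\xi-e_0$ with
$\lambda=\ip{t_0}\xi$ constant. As $L_\xi$ has non-real eigenvalues, $|\lambda|<2$. So
$y_0''=\lambda y_0'-y_0$ describes a logarithmic spiral.

\vskip1mm
{\bf Case II}. $t_0$ is null and satisfies \eqref{eqn:4.4}. A constant multiple of
$t_0$ equals $\xi-e_0$, where $\xi$ is a parallel unit field on $(M_0,h_0)$. By
\eqref{eqn:4.4}, $K^0(\xi,\xi)=2\xi$ and $K^0(\xi,X)=X$ for $X\perp\xi$. If
$\dim M_0=1$, this gives the curve $e^r(1,r)$. Otherwise Lemma \ref{lem:3.1} applies
with $f=\mu=1$, $\lambda=2$ and $k=0$. It gives \eqref{eqn:1.2}, because a parabolic
affine hypersphere is locally a graph with $\det D^2u=1$, and is a paraboloid when
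complete.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:1.2}}\label{sect:5}

The listed hypersurfaces have the stated properties by Section \ref{sect:2} and
Lemmas \ref{lem:3.2} and \ref{lem:3.3}. Conversely, let $x$ be a Tchebychev
hypersurface. If $\cT\equiv0$, then Proposition \ref{prop:4.2} gives (i).

Assume $\cT\not\equiv0$. By Lemma \ref{lem:2.1}, $\alpha$ vanishes on no open set. By
Proposition \ref{prop:4.1} and Lemmas \ref{lem:2.2} and \ref{lem:2.3}, the hypotheses
of Lemma \ref{lem:3.1} hold near every point where $T\ne0$. There $f=\|T\|$ is analytic
and nonconstant, and $\lambda+(n-1)\mu=nf$. As in the proof of Lemma \ref{lem:3.2}, we
obtain \eqref{eqn:1.4} and \eqref{eqn:1.3}. If $T$ has no zeros, this is (iii).

Suppose that $T(p)=0$. Since $\alpha(p)\ne0$, the point $p$ is a source or a sink of
$T$. So every integral curve through a nearby point tends to $p$ in one direction, and
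$f\to0$ along it. By Lemma \ref{lem:3.1}, the quantities
$$
a=f^{n+1}(\mu-Af),\qquad \|K'\|_g=f\,\|K'\|_h
$$
are constant along such a curve. As $K$ is bounded near $p$, both vanish. Thus
$\mu=Af$, $\lambda=3Af$ and $K'=0$, which means that $\tilde K=0$ near $p$. By
Lemma \ref{lem:2.1}, $\tilde K=0$ on $M^n$, and (ii) holds. This proves
Theorem \ref{thm:1.2}. Corollary \ref{cor:1.1} follows, since a parallel field with a
zero vanishes identically. \qed

\section{Proofs of Theorems \ref{thm:1.3} and \ref{thm:1.4}}\label{sect:6}

We begin with the lemma which produces the critical dimension.

\begin{lemma}\label{lem:6.1}
Let $n\ge3$. A profile defined on all of $\R$ exists, for some $\varepsilon,a,k$, if
and only if $n\ge9$. Every such profile has $\varepsilon=1$ and $a<0<k$. For $n\ge9$
there are periodic profiles.
\end{lemma}
\begin{proof}
Put $v=A^{-1}a\,\tau^{-(n+2)/2}$. Then
\begin{equation}\label{eqn:6.1}
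\begin{aligned}
P(\tau)&=k-\varepsilon\tau+A^2\tau^2(1+v)^2,\\
P'(\tau)&=-\varepsilon+A^2\tau(1+v)(2-nv),\\
P''(\tau)&=A^2B(v),\qquad B(v):=2+\tfrac{n(n-2)}2v+n(n+1)v^2 .
\end{aligned}
\end{equation}
The discriminant of $B$ equals $\frac14n(n+2)^2(n-8)$.

Let $f$ be a profile on $\R$, and let $\tau_-<\tau_+$ be the infimum and supremum of
$f^2$. For large $f$ we have $|f'|\ge\frac A2f^2$, which would force blow-up in finite
time. So $\tau_+<\infty$. At each of $\tau_\pm$ the function $P$ tends to zero, since
otherwise $|f'|$ would be bounded below near that value and $f^2$ would leave its range
or reach zero. Hence $P$ has a positive maximum at some $\tau\in(\tau_-,\tau_+)$. For
$n\le8$ this is impossible, because $P$ is strictly convex.

For $n\ge9$ we have $B(v)\le0$ at this maximum, so $-\frac{n-2}{2(n+1)}<v<0$. In
particular $a<0$. From $P'(\tau)=0$ we get $\varepsilon=1$ and
$A^2\tau(1+v)(2-nv)=1$. From $P(\tau)>0$ we then get
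$$
k>\tau\Big(1-\frac{1+v}{2-nv}\Big)>0 .
$$

Conversely, let $n\ge9$ and $\varepsilon=1$. We have
$B(-\frac16)=\frac1{36}(8-n)(2n+9)<0$. Choose $\tau_0>0$ with
$A^2\tau_0\cdot\frac56(2+\frac n6)=1$, and put $a=-\frac A6\tau_0^{(n+2)/2}$. Then
$\tau_0$ is a nondegenerate local maximum of $P$. Choose $k$ so that $P(\tau_0)$ is
positive and small. Then $P$ is positive between two simple zeros near $\tau_0$, and
\eqref{eqn:1.3} has a nonconstant periodic analytic solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.4}]
The hypersurfaces in (i) and (iii) are complete by Lemmas \ref{lem:3.3} and
\ref{lem:3.2}. Conversely, let $M^n$ be complete and simply connected. If
$\cT\equiv0$, then Proposition \ref{prop:4.2} gives (i).

Suppose that $\cT\not\equiv0$ and that $x(M^n)$ does not lie in a hyperquadric. By
Section \ref{sect:5}, $T$ has no zeros. The unit field $\xi=T/\|T\|$ is complete and is
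the gradient of a function $r$. Its flow identifies $M^n$ with $\R\times N$, with
$h=dr^2+f^2g$ and $(N,g)$ complete. So Lemma \ref{lem:3.1} applies globally, and $x$ is
a warped hypersurface with profile defined on $\R$. By Lemma \ref{lem:6.1}, $k>0$. Thus
$\varphi$ is a complete elliptic affine hypersphere, that is, an ellipsoid. This gives
(iii). The remaining assertions about (iii) follow from Lemmas \ref{lem:6.1} and
\ref{lem:3.2}.

It remains to decide which hyperquadrics are complete. The projective closure of the
hyperquadric is the sphere $S^n$ of null lines of a Lorentzian form on $\R^{n+2}$.
Pairing \eqref{eqn:2.1} with the null vector $(x,1)$ gives
$$
h=g_{S^n}/|\ell_1\ell_2| .
$$
Here $\ell_1,\ell_2$ are the affine functions on $S^n$ which define the hyperplane at
infinity and the polar hyperplane of the origin. By completeness, $M^n$ covers a
component of $\{\ell_1\ell_2\ne0\}$. If $\ell_1,\ell_2$ are proportional, the origin is
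the center, $T=0$, and we are in case (i).

Assume they are not proportional. If one of them changes sign, every component has a
boundary point where $\ell_1\ell_2$ vanishes to first order, and such a point is at
finite distance. If neither changes sign, the zeros of $\ell_1\ell_2$ are isolated and
of second order, so $h$ is complete. We then have an ellipsoid or a paraboloid, with
the origin inside it or on it. These are listed in (ii), except for the punctured
paraboloid $x_{n+1}=x_1^2+\cdots+x_n^2$. That one is an admissible composition of a
sphere and a point.
\end{proof}

\begin{remark}\label{rem:6.1}
In Theorem \ref{thm:1.4}(i), an elliptic affine hypersphere factor is an ellipsoid, and
in \eqref{eqn:1.2} we may take $u=\frac12|w|^2$. The complete hyperbolic affine
hyperspheres correspond to the open convex cones containing no line \cite{CY,LSZH}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:1.3}]
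Here $\varepsilon=1$, and $x(M^n)$ is a closed embedded hypersurface which misses the
origin. If $T\equiv0$, it is a Euclidean complete elliptic affine hypersphere, hence an
ellipsoid.

Suppose that $\cT\equiv0$ and $T\ne0$. The local model is then tangent to a linear
vector field $x\mapsto Lx$, where $L$ has positive eigenvalues. If $m\ge1$, take
$L=b_i\,{\rm id}$ on $V_i$, with $b_i>0$ and $\sum p_ib_i=0$. If $m=0$, the model is
\eqref{eqn:1.2} and we take the field $\partial_r$. By analyticity, $Lx$ is tangent to
$x(M^n)$ everywhere. So the closed set $x(M^n)$ is invariant under $\exp(rL)$ and
contains the origin, a contradiction.

By Theorem \ref{thm:1.2}, it remains to exclude case (iii). We restrict $x$ to a
maximal integral curve of $T/\|T\|$, defined on $(r_-,r_+)$. Along it, \eqref{eqn:1.3},
\eqref{eqn:1.4}, \eqref{eqn:3.2} and \eqref{eqn:3.7} hold with constant $a,k,\psi,C$.
Since $f$ solves an autonomous equation $f''=G(f)$, it is either a restriction of a
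periodic function or monotone near $r_-$.

We first show that $r_-=-\infty$. Otherwise $x$ must be unbounded as $r\to r_-$. Since
$x_{rr}=\lambda x_r-x$, the function $\lambda$ is then unbounded. So either
$f\to\infty$, or $f\to0$ and $a\ne0$. In both cases
$$
f'=\pm f\mu\sqrt{1+(k-f^2)/(f\mu)^2},
$$
where the quotient under the root is $O(f^{-2})$ or $O(f^{2n})$, respectively. Hence
$e^{\int\mu}\asymp f^{\pm1}$.

If $f\to\infty$, the sign is negative, and $\lambda-2\mu=\mu-(n+2)af^{-n-1}$. So
$\gamma\asymp1$ and $\omega\asymp f^{-3}$. If $f\to0$, we use
$\lambda-2\mu=nf-(n+1)\mu$ and $dr\asymp f^n\,df$. For the positive sign we get
$\gamma\asymp f^2$ and $\omega\,dr\asymp f^{-3}df$. For the negative sign we get
$\gamma\asymp1$ and $\omega\,dr\asymp f^{2n-1}df$. In every case $\gamma$ and
$\gamma\theta$ are bounded. So $x$ is bounded by \eqref{eqn:3.7}, a contradiction.

Suppose that $f$ is monotone near $-\infty$, with limit $f_0$. As in
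Lemma \ref{lem:6.1}, $f_0<\infty$ and $P(f^2)\to0$. If $f_0=0$, then $a=k=0$ and $P<0$
near zero, which is impossible. So $f_0>0$ and $f',f''\to0$. By \eqref{eqn:3.2}, the
limits $\lambda_0,\mu_0$ of $\lambda,\mu$ satisfy
$$
1=\mu_0(\lambda_0-\mu_0)=n\mu_0(f_0-\mu_0).
$$
Thus $\nu_+\to\mu_0>0$ and $\lambda-\nu_+\to\lambda_0-\mu_0>0$. By \eqref{eqn:3.6},
$x\to0$ as $r\to-\infty$, a contradiction.

Finally, suppose that $f$ is periodic. Then $\lambda$ is bounded, so $r_+=\infty$. By
\eqref{eqn:3.3}, $\nu_+'=-1$ at every zero of the periodic function $\nu_+$, so it has
no zeros. Dividing the first equation of \eqref{eqn:3.3} by $\nu_+$, we see that
$\lambda-\nu_+$ and $1/\nu_+$ have the same mean value. The Floquet exponents of
\eqref{eqn:3.6} are the mean values of $\nu_+$ and $\lambda-\nu_+$, so they are nonzero
and have the same sign. Hence $x\to0$ at one end of the curve, again a contradiction.
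\end{proof}

\section{Tchebychev surfaces}\label{sect:7}

In this section, we take $n=2$ and use the holomorphic cubic form, as in \cite{LW}. Let
$h=e^{2u}|dz|^2$, let $T$ be a closed conformal vector field, and define $K$ by
\eqref{eqn:2.4} and $h(\tilde K(\cdot,\cdot),\cdot)={\rm Re}\,(q\,dz^3)$. The tensor
$K-\tilde K$ satisfies the Codazzi equation because $\hn T=\alpha\,{\rm id}$. So $K$
satisfies it if and only if $q$ is holomorphic. The Gauss equation says that the
curvature of $h$ is $\varepsilon+\frac12\|\tilde K\|^2-\frac12\|T\|^2$. With the flat
Laplacian $\Delta$, this is
\begin{equation}\label{eqn:7.1}
\Delta u=-\varepsilon e^{2u}+\tfrac12e^{2u}\|T\|^2-2|q|^2e^{-4u}.
\end{equation}

\begin{proposition}\label{prop:7.1}
Near a point where $T\ne0$, the Tchebychev surfaces are exactly those given, in a
complex coordinate $z=z_1+iz_2$, by $T=\partial/\partial z_1$, $u=u(z_1)$ and
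$q=be^{\ell z}$, where $b\in\mathbb C$, $\ell\in\R$ and
$$
u''=-\varepsilon e^{2u}+\tfrac12e^{4u}-2|b|^2e^{2\ell z_1-4u}.
$$
\end{proposition}
\begin{proof}
By Lemma \ref{lem:2.2}, we can choose $z$ with $T=\partial/\partial z_1$ and
$u=u(z_1)$. By \eqref{eqn:7.1}, $|q|$ depends only on $z_1$. Unless $q\equiv0$, the
harmonic function $\log|q|$ is therefore affine in $z_1$, and $q=be^{\ell z}$.
Conversely, these data satisfy the equations of Gauss and Codazzi.
\end{proof}

\begin{proposition}\label{prop:7.2}
There is a Tchebychev surface with complete centroaffine metric on which $\tilde K$ has
no zeros and $T$ has exactly one zero.
\end{proposition}
\begin{proof}
On $\mathbb C$ take $\varepsilon=-1$, $q=1/\sqrt2$ and
$T=z_1\partial/\partial z_1+z_2\partial/\partial z_2$. If $u$ is radial, then $T$ is
closed and conformal. Equation \eqref{eqn:7.1} becomes
$$
\Delta u=e^{2u}+\tfrac12|z|^2e^{4u}-e^{-4u}.
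$$
The function $0$ is a supersolution. The function $u_-=-\frac12\log(2+|z|^2)<0$ is a
subsolution, since $\Delta u_-\ge-1$ while the right side at $u_-$ is at most
$\frac12+\frac1{16}-4$. So on each disc $|z|<R$ there is a solution with zero boundary
values and $u_-\le u\le0$. The right side is increasing in $u$, so this solution is
unique and hence radial. By interior estimates, a subsequence converges as $R\to\infty$
to a smooth radial solution $u\ge u_-$ on $\mathbb C$. The metric
$h\ge|dz|^2/(2+|z|^2)$ is complete, and $(h,K)$ defines the required surface.
\end{proof}

This surface is not a quadric and has $\cT\not\equiv0$. So Theorem \ref{thm:1.2} and
Corollary \ref{cor:1.1} fail for $n=2$. Together with Theorem \ref{thm:1.4}, this
proves Corollary \ref{cor:1.2}. \qed

\end{document}
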